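\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\inte}{int}
\newcommand{\sph}{\mathcal{S}}

\title{A short proof of rigidity for the sphere complex of a locally finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill, Kopreski, Rechkin, Shaji and Udall proved that, outside a few small
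cases, isomorphisms between sphere complexes of doubled handlebodies are
induced by diffeomorphisms, so that $\Aut(\sph(M_\Gamma))\cong\Map(\Gamma)$ for
a connected, locally finite graph $\Gamma$. We give a shorter proof, whose main
step cuts a finite-type manifold open to a single punctured sphere and argues
with partitions of a finite set. We also correct the list of small cases.
\end{abstract}

\maketitle

\section{Introduction}

A connected, locally finite graph $\Gamma$ determines a group and a complex.
The group is the mapping class group $\Map(\Gamma)$ of Algom-Kfir--Bestvina
\cite{AB}, whose elements are proper homotopy classes of proper homotopy
equivalences. The complex is the sphere complex $\sph(M_\Gamma)$ of the doubled
handlebody $M_\Gamma$. We give a new proof of the main theorem of
Hill--Kopreski--Rechkin--Shaji--Udall \cite{HKRSU}, which relates the two.

\begin{theorem}\label{thm:main}
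Let $\Gamma$ and $\Gamma'$ be connected, locally finite graphs, where $\Gamma$
has rank $r$ and $s$ ends and $4\le 2r+s\le\infty$. Every isomorphism
$f:\sph(M_\Gamma)\to\sph(M_{\Gamma'})$ is induced by an orientation-preserving
diffeomorphism $M_\Gamma\to M_{\Gamma'}$. Consequently
\textup{(i)} there is a proper homotopy equivalence $\Gamma\to\Gamma'$, and
\textup{(ii)} if $2r+s\ge5$, the natural map
$\Map(\Gamma)\to\Aut(\sph(M_\Gamma))$ is an isomorphism of topological groups.
\end{theorem}

The statement in \cite{HKRSU} puts no lower bound on $2r+s$ in the first
assertion, and it allows $(r,s)=(1,2)$ in (ii). We show in
Section~\ref{sec:low} that both adjustments are necessary. Every other case is
covered above.

The proof rests on one observation. In finite type, choose a sphere system $Y$
whose complement is a single punctured $3$-sphere, and call such a system
reduced. The vertices in the link of $Y$ are partitions of the punctures, and
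each $y\in Y$ contributes two punctures $y^+,y^-$. Then
\begin{quote}
\textit{a partition $a$ separates $y^+$ from $y^-$ if and only if replacing $y$
by $a$ gives another reduced system.}
\end{quote}
The second condition can be read from the complex, so the complex records how
the punctures are paired. We use this twice. First, it lets us reglue a
diffeomorphism of punctured spheres to a diffeomorphism that agrees with $f$ on
the star of $Y$. Second, it shows that the agreement persists when $y$ is
replaced by $a$, and such replacements reach every vertex. A back-and-forth
argument then gives the infinite-type case.

\subsection{Motivation and earlier work}

The model for Theorem~\ref{thm:main} is Ivanov's theorem on the curve complex
\cite{Iv}, which was extended to infinite-type surfaces in \cite{HMV,BDR}. For
a finite graph of rank $r\ge3$, where $\Map(\Gamma)=\Out(F_r)$, part (ii) is
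due to Aramayona--Souto \cite{AS}. They deduce it from the theorem of
Bridson--Vogtmann on the spine of Outer space \cite{BV}, and Bering--Leininger
\cite{BL} reprove it using finite rigid sets. For trees, part (ii) is the
theorem of Branman--Lyman \cite{BrL}. We use none of these results.

There are two proofs in \cite{HKRSU}. The first recovers the dual graph of a
pants decomposition by means of a version of Whitney's theorem for infinite
multigraphs, corrects the resulting diffeomorphism by half-twists, and follows
it through flip moves. Its case analyses compare the sphere complexes of
$M_{1,1}$, $M_{0,4}$, $M_{1,2}$, $M_{0,5}$, $M_{1,3}$ and $M_{0,6}$. The second
passes through an exhaustion by finite rigid sets, extending \cite{BL}. The
observation above replaces the reconstruction of dual graphs, the flip moves,
these comparisons, and the rigid sets. In addition, all of our sphere systems
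are finite, so we never need to know that $f$ takes a locally finite family of
spheres to another one.

Several ideas are borrowed. Cutting along a reduced system and regluing is the
opening move of \cite[\S3]{BL}, where the punctures are paired with the help of
auxiliary ``good pairs'' of spheres. The plan of fixing the star of a rose and
then moving to neighboring roses is that of \cite{BV}. That automorphisms
preserve the systems with simply connected complementary components is shown,
by a different argument, in \cite{AS}. The surgery in Lemma~\ref{lem:surgery}
is classical; compare \cite{Ha}. The reduction to finite type follows
Bavard--Dowdall--Rafi \cite{BDR} and \cite[\S5]{HKRSU}. Lemmas~\ref{lem:link},
\ref{lem:bijection} and~\ref{lem:chain} are known, and we prove them to keep
the paper self-contained. Our contribution is the double use of the
observation, in Lemma~\ref{lem:reduced} and Section~\ref{sec:diffeo}.

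\subsection{Outline of paper}

Section~\ref{sec:prelim} states the results we quote and describes links and
punctured spheres. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, first
in finite type and then in general. Section~\ref{sec:low} treats the small
cases.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and oriented, and diffeomorphisms preserve orientation.
The \textbf{doubled handlebody} $M_\Gamma$ is the double of a regular
neighborhood of a properly embedded copy of $\Gamma$ in $\mathbb R^3$. Its
group of diffeomorphisms modulo isotopy is $\Map(M_\Gamma)$. Write $M_{n,s}$
for the complement of $s$ open balls in $\#_n(S^2\times S^1)$. Every doubled
handlebody is exhausted by compact submanifolds of this form. It has
\textbf{finite type} if it is the interior of some $M_{n,s}$, and it then has
\textbf{rank} $n$, $s$ \textbf{punctures}, and \textbf{complexity} $2n+s$.

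An embedded $2$-sphere in a doubled handlebody $M$ is \textbf{essential} if it
bounds neither a ball nor a once-punctured ball. A \textbf{system} is a finite
set of disjoint, pairwise non-isotopic essential spheres.

\begin{definition}
The \textbf{sphere complex} $\sph(M)$ has a vertex for each isotopy class of
essential spheres, and its simplices are the sets of vertices represented by
systems. Two vertices \textbf{cross} if they are distinct and not adjacent. For
a system $R$, we write $\st(R)$ for the set of vertices in $R$ or in $\lk(R)$.
\end{definition}

The complex $\sph(M)$ has finite dimension exactly when $M$ has finite type. We
topologize $\Aut(\sph(M))$ by taking the vertex stabilizers as a subbasis at
the identity. As in \cite{HKRSU}, the following results of Udall serve only to
deduce (i) and (ii) from the first assertion of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Proposition 3.5, Theorem 1.1, Proposition 7.1]{Ud}}]
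\label{thm:udall}
Let $\Gamma,\Gamma'$ be connected, locally finite graphs, where $\Gamma$ has
rank $r$ and $s$ ends.
\begin{enumerate}
\item[(a)] If $M_\Gamma$ and $M_{\Gamma'}$ are homeomorphic, then $\Gamma$ and
$\Gamma'$ are properly homotopy equivalent.
\item[(b)] The action of $\Map(M_\Gamma)$ on $\sph(M_\Gamma)$ factors through a
surjection $\Map(M_\Gamma)\to\Map(\Gamma)$, which respects the actions on ends.
\item[(c)] If $2r+s\ge5$, the resulting action of $\Map(\Gamma)$ is faithful,
and its vertex stabilizers form a subbasis at the identity of $\Map(\Gamma)$.
\end{enumerate}
\end{theorem}

\subsection{Spheres in doubled handlebodies}

We use Smale's theorem that $\operatorname{Diff}^+(S^2)$ is connected
\cite{Sm}, and the following two classical results.

\begin{theorem}[Laudenbach \cite{La1,La2}]\label{thm:laud}
Two systems in $M$ that are homotopic sphere by sphere are related by a
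compactly supported ambient isotopy. Two disjoint isotopic essential spheres
cobound a copy of $S^2\times[0,1]$.
\end{theorem}

Let $M$ have finite type and let $\Sigma$ be a maximal system. An essential
sphere is \textbf{normal} if it belongs to $\Sigma$, or if it meets $\Sigma$
transversely and nontrivially and, after cutting along $\Sigma$, none of its
components is a boundary-parallel disk or meets a boundary sphere in more than
one circle.

\begin{theorem}[{Hatcher \cite[Propositions 1.1 and 1.2]{Ha}}]\label{thm:normal}
Every system is isotopic to a system of normal spheres. Two isotopic normal
spheres are either equal or homotopic through maps transverse to $\Sigma$.
\end{theorem}

\begin{remark}\label{rmk:large}
If $M$ is exhausted by connected submanifolds bounded by spheres, then an
essential sphere of $M$ is essential in the interior of all large ones.
Otherwise one of its sides would be an increasing union of products, hence a
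punctured ball.
\end{remark}

The \textbf{pieces} of a system $R$ are the components of $M\setminus R$. By
uniqueness of prime decompositions they are again doubled handlebodies. The two
sides of a sphere $y\in R$ become punctures $y^+$ and $y^-$ of the pieces. The
next lemma is standard; compare \cite[\S2.1.2]{HKRSU}. We often use it without
comment.

\begin{lemma}\label{lem:link}
Let $R$ be a system with pieces $W_1,\dots,W_k$. Inclusion identifies the join
$\sph(W_1)*\dots*\sph(W_k)$ with $\lk(R)$, and this is a full subcomplex of
$\sph(M)$.
\end{lemma}

\begin{proof}
No essential sphere of $M$ lies in a ball or a punctured ball, and one that
lies in a copy of $S^2\times[0,1]$ is parallel to its boundary. By
Theorem~\ref{thm:laud}, a sphere $a\subset W_i$ is therefore essential in $W_i$
exactly when $R\cup\{a\}$ is a system, and the join maps onto $\lk(R)$.

Each instance of injectivity or fullness involves finitely many spheres and
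isotopies, so by Remark~\ref{rmk:large} we may assume that $M$ has finite type.
Extend $R$ to a maximal system $\Sigma$. Theorem~\ref{thm:normal}, applied in
$W_i$, gives each vertex of $\sph(W_i)$ a normal representative $a\subset W_i$.
Applied in $M$, it shows that any normal sphere isotopic to $a$ in $M$ is
homotopic to $a$ in $M\setminus R$. Such a sphere lies in $W_i$, and is
isotopic to $a$ there by Theorem~\ref{thm:laud}. This proves injectivity. It
also proves fullness: if some vertices of $\lk(R)$ span a simplex of $\sph(M)$,
then a normal system representing them misses $R$.
\end{proof}

\subsection{Punctured spheres and cuts}

Let $M$ be a $3$-sphere with a finite set $E$ of punctures. A \textbf{cut} of
$E$ is a partition into two parts, each with at least two elements. A sphere in
$M$ partitions $E$, and the partition determines its homology class up to sign.
By the Hurewicz theorem and Theorem~\ref{thm:laud}, the vertices of $\sph(M)$
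are thus the cuts of $E$; see \cite[Lemma 9]{BL}. Two cuts cross unless a part
of one is contained in a part of the other.

Suppose that $|E|\ge4$. For distinct $p,q\in E$, write $pq$ for the cut with
$\{p,q\}$ as a part, and call it a \textbf{pair}.

\begin{lemma}\label{lem:pairs}
A cut crosses $pq$ if and only if it separates $p$ from $q$. If $G$ is a
connected graph with vertex set $E$, then a cut is determined by the edges $pq$
of $G$ that it crosses.
\end{lemma}

\begin{proof}
The first assertion is immediate, since both parts of a cut have at least two
elements. It follows that two punctures lie in the same part exactly when a
path joining them in $G$ has an even number of crossed edges.
\end{proof}

For other proofs of the next lemma, see \cite{AP} and \cite[Lemma 10]{BL}.

\begin{lemma}\label{lem:bijection}
Let $E,E'$ be finite sets with $m=|E|\ge4$. A bijection $f$ from the cuts of
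$E$ to the cuts of $E'$ that preserves crossing in both directions is induced
by a bijection $\varphi:E\to E'$. If $m\ge5$, then $\varphi$ is unique.
\end{lemma}

\begin{proof}
There are $2^{m-1}-m-1$ cuts, so $|E'|=m$. If $m=4$, every permutation of the
three cuts comes from a permutation of $E$. Let $m\ge5$. A cut with parts of
sizes $k$ and $m-k$ crosses
\[
\tfrac12(2^k-2)(2^{m-k}-2)=2^{m-1}+2-(2^k+2^{m-k})
\]
others. This is least exactly for pairs, so $f$ preserves pairs. Two pairs
cross exactly when they share one element, and four or more mutually crossing
pairs have an element in common. So $f$ takes the $m-1$ pairs containing $p$ to
the $m-1$ pairs containing a unique $\varphi(p)\in E'$. Then $\varphi$ is a
bijection, and it is the only one that induces $f$ on pairs. By
Lemma~\ref{lem:pairs} it induces $f$ on all cuts.
\end{proof}

\section{A proof of the main theorem}\label{sec:proof}

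In Sections~\ref{sec:reduced} and~\ref{sec:diffeo}, all doubled handlebodies
have finite type.

\subsection{Reduced systems}\label{sec:reduced}

\begin{definition}
A system $Y$ in $M$ is \textbf{reduced} if $M\setminus Y$ is connected and has
rank zero. We write $E_Y$ for the set of punctures of $M\setminus Y$.
\end{definition}

One sphere from each $S^2\times S^1$ summand gives a reduced system; in rank
zero it is empty. The size of $E_Y$ is the complexity of $M$, and the vertices
of $\lk(Y)$ are the cuts of $E_Y$. When $|E_Y|\ge4$ and $y\in Y$, let $\hat y$
denote the pair $y^+y^-\in\lk(Y)$.

Let $y\in Y$ and $a\in\lk(Y)$, and write $Y-y+a$ for the result of replacing
$y$ by $a$. The sphere $a$ divides $M\setminus Y$ into two punctured spheres.
Regluing along $y$ turns them into a single punctured sphere exactly when $y^+$
and $y^-$ belong to different ones. Thus
\begin{equation}\label{eq:key}
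Y-y+a\text{ is reduced}
\iff a\text{ separates }y^+\text{ from }y^-
\iff a\text{ crosses }\hat y. \tag{$*$}
\end{equation}
In this case we call the passage from $Y$ to $Y-y+a$ an \textbf{exchange}.

\begin{lemma}\label{lem:surgery}
For every reduced system $Y$ and every vertex $c$, finitely many exchanges lead
from $Y$ to a reduced system whose star contains $c$.
\end{lemma}

\begin{proof}
Make $c$ transverse to $Y$ and induct on the number of circles of intersection.
If there are none, then $c\in\st(Y)$. Otherwise take an innermost disk
$D\subset c$. Say that $\partial D$ lies on $y\in Y$ and that $D$ leaves $y$ on
the side $y^+$. Cap off each of the two disks of $y\setminus\partial D$ with a
parallel copy of $D$, and push the resulting spheres off $y$ toward that side.
In $M\setminus Y$ they cobound a region whose only puncture is $y^+$, so one of
them, say $a$, separates $y^+$ from $y^-$. The sphere $a$ meets $c$ in fewer
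circles than $y$ does. Replacing $y$ by $a$ is an exchange if $a$ is essential
in $M\setminus Y$. If not, then $a$ is parallel to $y$ and the replacement is
an isotopy.
\end{proof}

In complexity at most three there are no cuts, hence no exchanges. So in that
range $\sph(M)$ is empty in rank zero, and is a single vertex in rank one.

For the rest of Sections~\ref{sec:reduced} and~\ref{sec:diffeo}, assume that
$M$ has complexity at least four, and let $f:\sph(M)\to\sph(M')$ be an
isomorphism.

\begin{lemma}\label{lem:reduced}
If $Y$ is reduced, then $fY$ is reduced and $f(\hat y)=\widehat{fy}$ for every
$y\in Y$.
\end{lemma}

\begin{proof}
We first note that a doubled handlebody of positive rank and complexity at
least four has an infinite sphere complex. After cutting along all but one
sphere of a reduced system, we may assume that it has rank one and at least two
punctures. Dragging a puncture $j$ times around the handle changes the homology
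class of a non-separating sphere by $j$ times the class of a sphere about that
puncture. The latter class has infinite order, since there is a second
puncture.

Now $\lk(fY)\cong\lk(Y)$ is finite, and each of its vertices crosses another. A
piece of positive rank would contribute either infinitely many vertices, or a
single vertex that crosses nothing in the link. So all pieces of $fY$ have rank
zero. If there were several, some sphere $fy$ would lie between two different
ones. All pieces of $f(Y-y)$ would then have rank zero, and its link would be
finite. But $\lk(Y-y)$ is infinite, because $M\setminus(Y-y)$ has rank one and
the same complexity as $M$. Hence $fY$ is reduced.

The same applies to $f^{-1}$, so $Y-y+a$ is reduced if and only if $fY-fy+fa$
is. By \eqref{eq:key}, the cuts $f(\hat y)$ and $\widehat{fy}$ cross the same
cuts of $E_{fY}$. They are equal by Lemma~\ref{lem:pairs}.
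\end{proof}

\subsection{Constructing a diffeomorphism}\label{sec:diffeo}

Fix a reduced system $Y$ in $M$.

\begin{proposition}\label{prop:exist}
Some diffeomorphism $h:M\to M'$ agrees with $f$ on $\st(Y)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:reduced} and~\ref{lem:bijection}, the restriction of $f$ to
$\lk(Y)$ is induced by a bijection $\varphi:E_Y\to E_{fY}$, and
$\varphi\{y^+,y^-\}$ is a part of the cut $\widehat{fy}$. If $|E_Y|\ge5$, this
says that
\[
\varphi\{y^+,y^-\}=\{(fy)^+,(fy)^-\}\qquad\text{for all }y\in Y.
\]
If $|E_Y|=4$, the two sides of this equation may be complementary for some $y$.
They are then complementary for all $y$, since different spheres of $Y$ give
complementary sets. In that case compose $\varphi$ with a double transposition
that swaps the two sets. This does not change the action on cuts, and the
equation now holds.

Regard $M$ and $M'$ as interiors of compact manifolds, and cut these along $Y$
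and $fY$. We obtain two copies of $M_{0,|E_Y|}$, with boundary spheres indexed
by $E_Y$ and $E_{fY}$. Choose a diffeomorphism between them that induces
$\varphi$. It takes the two copies of $y$ to the two copies of $fy$, so by
Smale's theorem it respects the gluing maps after an isotopy near the boundary.
It then descends to the required $h$.
\end{proof}

\begin{proposition}\label{prop:unique}
An automorphism $g$ of $\sph(M)$ that fixes $\st(Y)$ pointwise is the identity.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:surgery}, it suffices to show that $g$ fixes $\st(Z)$
pointwise for each exchange $Z=Y-y+a$. It fixes $Z\subset\st(Y)$, so it
permutes the cuts of $E_Z$. One of these cuts is $y$. Since $Z-a+y$ is reduced,
\eqref{eq:key} shows that $y$ has parts $A\ni a^+$ and $B\ni a^-$.

If $p,q$ both lie in $A$ or both lie in $B$, then $pq$ does not cross $y$. So
$pq\in\st(Y)$, and $g$ fixes it. By Lemma~\ref{lem:reduced}, $g$ also fixes
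$\hat a=a^+a^-$. These pairs are the edges of a connected graph on $E_Z$, so
$g$ fixes every cut by Lemma~\ref{lem:pairs}.
\end{proof}

Applying Proposition~\ref{prop:unique} to $h_*^{-1}f$ completes the finite-type
case.

\begin{corollary}\label{cor:finite}
If $M$ and $M'$ have finite type and $M$ has complexity at least four, then
every isomorphism $\sph(M)\to\sph(M')$ is induced by a diffeomorphism. \qed
\end{corollary}

\subsection{Passing to infinite type}\label{sec:infinite}

\begin{definition}
Let $M$ have infinite type. A \textbf{core} of $M$ is a connected
$3$-dimensional submanifold $K$, closed as a subset, such that $\partial K$ is
a system and $\inte K$ has finite type and complexity at least five. We write
$\sph(K)$ for $\sph(\inte K)\subset\sph(M)$.
\end{definition}

To obtain a core, take a large compact $M_{n,s}\subset M$ and add its
complementary components of finite type. The remaining components have infinite
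type, so the remaining boundary spheres are essential and pairwise
non-parallel. Thus cores exhaust $M$. A large core $L$ of this kind contains
any given core in its interior, and by Remark~\ref{rmk:large}, $\sph(L)$
contains any given finite set of vertices.

A \textbf{chain} is a finite sequence of vertices in which consecutive terms
cross. The next lemma is a weak form of the criterion in \cite[\S5.1]{HKRSU}.

\begin{lemma}\label{lem:chain}
For every doubled handlebody $M$, any two vertices of $\sph(M)$ are joined by a
chain.
\end{lemma}

\begin{proof}
Passing to a core, we may assume that $M$ has finite type, and we may assume
that its complexity is at least four. Any sphere of a reduced system can be
exchanged, after which it lies in the link. So by Lemma~\ref{lem:surgery},
every vertex lies in the link of a system reached by exchanges from a fixed
reduced one. Within one such link any two vertices are joined by a chain, since
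every cut crosses a pair and pairs sharing one element cross. Finally, consider
an exchange $Z=Y-y+a$. The vertex $\hat a\in\lk(Z)$ crosses $y$. It must then
cross $\hat y\in\lk(Y)$, because $\hat y$ cuts off a copy of $M_{1,1}$ whose
only vertex is $y$.
\end{proof}

Now let $f:\sph(M)\to\sph(M')$ be an isomorphism, where $M$ and $M'$ have
infinite type. By Lemmas~\ref{lem:link} and~\ref{lem:chain}, two vertices of
$\lk(R)$ lie in the same piece of $R$ exactly when they are joined by a chain
in $\lk(R)$. So if $K$ is a core, any system representing $f(\partial K)$ has a
unique piece $W$ with $\sph(W)=f\sph(K)$. This complex has finite dimension, so
$W$ has finite type.

\begin{definition}
A \textbf{partial realization} of $f$ is a diffeomorphism from a core
$K\subset M$ onto a core of $M'$ that agrees with $f$ on $\sph(K)$ and on the
spheres of $\partial K$.
\end{definition}

Its inverse is a partial realization of $f^{-1}$.

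\begin{lemma}\label{lem:partial}
Every core $L$ is the domain of a partial realization.
\end{lemma}

\begin{proof}
Choose a core $P$ with $L\subset\inte P$ and $\partial L\subset\sph(P)$.
Represent $f(\partial L)$ and $f(\partial P)$ by disjoint systems $Q$ and $R$.
Let $V$ be the piece of $Q$ with $\sph(V)=f\sph(L)$, and let $W$ be the piece
of $R$ with $\sph(W)=f\sph(P)$. Then $Q\subset W$. No sphere of $R$ lies in
$V$, since no sphere of $\partial P$ is a vertex of $\sph(L)$. As $V$ and $W$
share a vertex, it follows that $V\subset W$.

By Corollary~\ref{cor:finite}, some diffeomorphism $g:\inte P\to W$ induces $f$
on $\sph(P)$. By Theorem~\ref{thm:laud} we may assume that $g(\partial L)=Q$.
Then $g(\inte L)$ and $V$ are pieces of $Q$ in $W$ that share a vertex, so they
are equal. Hence $g(L)=V\cup Q$ is a core, and $g|_L$ is a partial realization.
\end{proof}

\begin{lemma}\label{lem:extend}
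Let $K$ and $L$ be cores with $K\subset\inte L$ and $\partial K\subset\sph(L)$.
Every partial realization $h$ on $K$ extends to one on $L$.
\end{lemma}

\begin{proof}
Take a partial realization $g$ on $L$. By Theorem~\ref{thm:laud}, we may assume
that $g$ and $h$ take each sphere of $\partial K$ to the same sphere of $M'$.
The pieces $g(\inte K)$ and $h(\inte K)$ of this system share a vertex, so
$g(K)=h(K)$. Thus $u=g^{-1}h$ is a diffeomorphism of $K$ that preserves each
boundary sphere and acts trivially on $\sph(K)$. Using Smale's theorem, extend
$u$ to $L$ so that it is the identity outside the union of $K$ and a collar of
$\partial K$. Then $gu$ extends $h$, and it remains to show that $u$ acts
trivially on $\sph(L)$. For this we are free to change $u$ by an isotopy.

Let $Y_0$ be a reduced system in $\inte K$. After an isotopy supported in
$\inte K$, the map $u$ preserves each sphere of $Y_0$. It fixes every cut of
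$E_{Y_0}$ and $|E_{Y_0}|\ge5$, so it fixes $E_{Y_0}$ pointwise by
Lemma~\ref{lem:bijection}. Add to $Y_0\cup\partial K$ a reduced system for each
other piece of $\partial K$ in $\inte L$, chosen outside the collar. Then $u$
preserves every sphere of the resulting system, both sides of each, and every
puncture of $\inte L$. All pieces of this system have rank zero. Discarding the
spheres that correspond to a spanning tree of its dual graph therefore leaves a
reduced system $Y$ in $\inte L$. Since $u$ fixes $E_Y$ pointwise, it fixes
$\st(Y)$ pointwise, and Proposition~\ref{prop:unique} applies.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{mainagain}
Let $\Gamma$ and $\Gamma'$ be connected, locally finite graphs, where $\Gamma$
has rank $r$ and $s$ ends and $4\le 2r+s\le\infty$. Every isomorphism
$f:\sph(M_\Gamma)\to\sph(M_{\Gamma'})$ is induced by an orientation-preserving
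diffeomorphism $M_\Gamma\to M_{\Gamma'}$. Consequently
\textup{(i)} there is a proper homotopy equivalence $\Gamma\to\Gamma'$, and
\textup{(ii)} if $2r+s\ge5$, the natural map
$\Map(\Gamma)\to\Aut(\sph(M_\Gamma))$ is an isomorphism of topological groups.
\end{mainagain}

\begin{proof}
If the complexes have finite dimension, apply Corollary~\ref{cor:finite}.
Otherwise both manifolds have infinite type. Start with a partial realization
from Lemma~\ref{lem:partial}, and apply Lemma~\ref{lem:extend} alternately to
$f$ and to $f^{-1}$. This gives partial realizations $h_i:K_i\to K_i'$, each
extending the last, such that the interiors of the $K_i$ cover $M_\Gamma$ and
the interiors of the $K_i'$ cover $M_{\Gamma'}$. Their union is a
diffeomorphism. It induces $f$, because every sphere lies in some $K_i$.

Part (i) follows from Theorem~\ref{thm:udall}(a). Taking $\Gamma'=\Gamma$ and
using Theorem~\ref{thm:udall}(b), we see that
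$\Map(\Gamma)\to\Aut(\sph(M_\Gamma))$ is onto. If $2r+s\ge5$, then by
Theorem~\ref{thm:udall}(c) it is also injective and matches the subbases at the
identity. This proves (ii).
\end{proof}

\section{Low complexity cases}\label{sec:low}

We finish by explaining the two differences between Theorem~\ref{thm:main} and
\cite[Theorem 1.1]{HKRSU}.

Suppose that $2r+s\le3$. As noted after Lemma~\ref{lem:surgery}, the sphere
complex is empty for $M_{0,0},\dots,M_{0,3}$, and is a point for $M_{1,0}$ and
$M_{1,1}$. So it does not determine the manifold. If $M_\Gamma$ and
$M_{\Gamma'}$ are assumed to be diffeomorphic, the first assertion of the
theorem holds trivially, since there is only one isomorphism.

In complexity four, the cases $(r,s)=(0,4)$ and $(2,0)$ are excluded from (ii)
in \cite{HKRSU}, and from the faithfulness statement in \cite{Ud}. The third
case must be excluded as well, for the same reason: a nontrivial permutation of
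four points can fix every cut.

\begin{proposition}
If $\Gamma$ has rank one and two ends, then $\Map(\Gamma)$ is not isomorphic to
$\Aut(\sph(M_\Gamma))$.
\end{proposition}

\begin{proof}
Let $Y=\{y\}$ be reduced, with $E_Y=\{y^+,y^-,p,q\}$. As in the proof of
Proposition~\ref{prop:exist}, the permutation $(y^+\,y^-)(p\,q)$ is induced by
a diffeomorphism of $M_\Gamma$ that preserves $y$. It fixes all three cuts, so
it acts trivially on $\sph(M_\Gamma)$ by Proposition~\ref{prop:unique}. It
swaps the two ends, so its image in $\Map(\Gamma)$ is nontrivial. By the first
assertion of Theorem~\ref{thm:main}, $\Aut(\sph(M_\Gamma))$ is therefore a
quotient of $\Map(\Gamma)$ by a nontrivial subgroup.

The complex $\sph(M_\Gamma)$ is a line with one pendant edge at each vertex
\cite[\S2.3]{Ud}, so its automorphism group is infinite dihedral. Every proper
quotient of the infinite dihedral group is finite. Hence $\Map(\Gamma)$ is not
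infinite dihedral.
\end{proof}

\begin{thebibliography}{HKRSU}

\bibitem[AP]{AP}
A.~Abreu and M.~Pacini, \emph{The automorphism group of
$M_{0,n}^{\mathrm{trop}}$ and $\overline M_{0,n}^{\mathrm{trop}}$}, J. Combin.
Theory Ser. A \textbf{154} (2018), 583--597.

\bibitem[AB]{AB}
Y.~Algom-Kfir and M.~Bestvina, \emph{Groups of proper homotopy equivalences of
graphs and Nielsen realization}, arXiv:2109.06908.

\bibitem[AS]{AS}
J.~Aramayona and J.~Souto, \emph{Automorphisms of the graph of free
splittings}, Michigan Math. J. \textbf{60} (2011), 483--493.

\bibitem[BDR]{BDR}
J.~Bavard, S.~Dowdall and K.~Rafi, \emph{Isomorphisms between big mapping class
groups}, Int. Math. Res. Not. (2020), no.~10, 3084--3099.

\bibitem[BL]{BL}
E.~A. Bering IV and C.~J. Leininger, \emph{Finite rigid sets in sphere
complexes}, Topology Appl. (2024); arXiv:2204.02204.

\bibitem[BrL]{BrL}
B.~Branman and R.~A. Lyman, \emph{The complex of cuts in a Stone space},
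arXiv:2408.06994.

\bibitem[BV]{BV}
M.~R. Bridson and K.~Vogtmann, \emph{The symmetries of outer space}, Duke Math.
J. \textbf{106} (2001), 391--409.

\bibitem[Ha]{Ha}
A.~Hatcher, \emph{Homological stability for automorphism groups of free
groups}, Comment. Math. Helv. \textbf{70} (1995), 39--62.

\bibitem[HMV]{HMV}
J.~Hern\'andez Hern\'andez, I.~Morales and F.~Valdez, \emph{Isomorphisms
between curve graphs of infinite-type surfaces are geometric}, Rocky Mountain
J. Math. \textbf{48} (2018), 1887--1904.

\bibitem[HKRSU]{HKRSU}
T.~Hill, M.~C. Kopreski, R.~Rechkin, G.~Shaji and B.~Udall, \emph{Automorphisms
of the sphere complex of an infinite graph}, Groups Geom. Dyn. (2026),
doi:10.4171/GGD/971. Our references are to the version arXiv:2410.06531.

\bibitem[Iv]{Iv}
N.~V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller
spaces}, Int. Math. Res. Not. (1997), no.~14, 651--666.

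\bibitem[La1]{La1}
F.~Laudenbach, \emph{Sur les $2$-sph\`eres d'une vari\'et\'e de dimension $3$},
Ann. of Math. (2) \textbf{97} (1973), 57--81.

\bibitem[La2]{La2}
F.~Laudenbach, \emph{Topologie de la dimension trois: homotopie et isotopie},
Ast\'erisque \textbf{12} (1974).

\bibitem[Sm]{Sm}
S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc.
\textbf{10} (1959), 621--626.

\bibitem[Ud]{Ud}
B.~Udall, \emph{The sphere complex of a locally finite graph},
arXiv:2407.07976.

\end{thebibliography}

\end{document}
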